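\documentclass[twocolumn,aps,prl]{revtex4-1}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Contact and sum-rules beyond leading order in a Fermi gas at unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We derive the finite-momentum corrections that limit Bragg measurements of the contact and energy of a unitary Fermi gas. At any temperature, all two-body corrections to the relation between the static structure factor and the contact vanish. The first correction is of relative order $k^{-4.545}$ and is proportional to the three-body contact, with a coefficient that we calculate. Given the recently measured three-body contact, it amounts to $0.1\%$ in a cold gas probed at $k=3.3\,k_F$. The kinetic sum-rule, in contrast, is missing a term of order $1/k$. Including it reduces the error in the energy to order $k^{-3.545}$. We also obtain the high-frequency wing of the spectrum to next-to-leading order, and it matches the observed amplitude with no fit parameter.

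\end{abstract}


\maketitle

Sum-rules turn a scattering spectrum into a statement about the equilibrium state of the target. When the momentum transfer is large, they isolate the configurations in which a few particles lie close together, and this has made them valuable for hadrons, nuclei and quantum liquids. In atomic Fermi gases the most important such configuration is a pair of opposite spins, whose weight is the contact ${\cal C}$~\cite{Tan08,Braaten08}. The contact fixes the $1/k$ decay of the static structure factor~\cite{Hu10,Kuhnle10} and the wings of the dynamic structure factor~\cite{Son10,Hofmann11,Goldberger12,Nishida12}, while the second moment of the spectrum gives the energy~\cite{Hofmann17}. Nearby triplets are counted by a three-body contact ${\cal C}_3$~\cite{Werner24}, which has now been calculated at high temperature~\cite{Leyronas26} and measured through atom loss~\cite{Heintze26}.

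Carcy {\it et al.}~\cite{Carcy19} applied these relations to Bragg spectra and found that ${\cal C}$ falls by about $15\%$ as the unitary gas is heated through the superfluid transition. Radio-frequency spectroscopy~\cite{Mukherjee19} and lattice Monte Carlo~\cite{Jensen20} support this picture. The Bragg analysis, however, uses $k\to\infty$ formulas at momenta as low as $3.3\,k_F$. To our knowledge, the operator product expansion (OPE) of the density response has been taken only as far as the energy density~\cite{Hofmann17}. The next pair operators are known from the momentum distribution~\cite{Werner12,Emmons16}. By power counting they could bias the contact at relative order $(k_F/k)^2\approx9\%$, comparable to the observed drop, and the energy at order $k_F/k$. In addition, the coldest spectra of Ref.~\cite{Carcy19} showed only half of the asymptotic tail amplitude, and realistic energies required an empirical fit function.

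In this letter, we determine these corrections. We show that the zeroth moment receives no pair correction at any order in $1/k$, and we calculate the three-body term that does appear. For the second moment, exactly one new pair term precedes the three-body term. We also find the first correction to the spectrum at all frequencies above the recoil peak. The results hold in both the normal and superfluid phases. They sharpen the relations on which the measurement rests, and we report no new data.

We consider spin-1/2 fermions with zero-range interactions at $1/a=0$, and set $\hbar=m=k_B=1$. The gas is uniform, isotropic and in equilibrium, with density $n=k_F^3/(3\pi^2)$ and energy density ${\cal E}$. Large $k$ means $k\gg\max(k_F,\sqrt T)$, and $\epsilon_r=k^2/2$ is the recoil energy. Formulas are written for an eigenstate $\Psi$ of energy $E$ in a volume $V$, with a thermal average understood. With $\rho_{\bf k}=\sum_je^{i{\bf k}\cdot{\bf r}_j}$,
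\begin{equation}
S(k,\omega)=\frac1V\sum_f|\langle f|\rho_{\bf k}|\Psi\rangle|^2\,\delta(\omega-E_f+E).
\end{equation}

We use two short-distance properties of $\Psi$. First, take an $\uparrow\downarrow$ pair with separation ${\bf r}$, center ${\bf c}$ and momentum ${\bf P}=-i\nabla_{\bf c}$. When $r$ is much smaller than the distance to any other atom,
\begin{equation}
\Psi=\frac{\cos(r\sqrt{\hat w})}{r}\,A+\Phi,\qquad \hat w=E-\frac{P^2}{4}-H'.
\label{pair}
\end{equation}
Here $A$ depends on ${\bf c}$ and on the other atoms, $H'$ is the Hamiltonian of those atoms, and the cosine stands for its Taylor series. This form follows because the $s$-wave part $\Psi_s$ obeys $\partial_r^2(r\Psi_s)=-\hat w\,r\Psi_s$, and the contact condition at unitarity forbids a term linear in $r$ in $r\Psi_s$. The remainder $\Phi$ contains the partial waves $l\geq1$. These do not interact, so $\Phi$ is a power series in the Cartesian components of ${\bf r}$. For equal spins only $\Phi$ is present.

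Let $(\cdot,\cdot)$ denote the scalar product summed over pairs, so that ${\cal C}=16\pi^2(A,A)/V$. The mean relative and center-of-mass energies of a close pair are
\begin{equation}
E_{\rm rel}=\frac{(A,\hat wA)}{(A,A)},\qquad E_{\rm cm}=\frac{(A,P^2A)}{4(A,A)}.
\end{equation}
Both were introduced by Werner and Castin~\cite{Werner12}, who showed that the first sets the dependence on the effective range, $\partial{\cal E}/\partial r_e={\cal C}E_{\rm rel}/(8\pi)$.

Second, when three atoms of mixed spin approach each other, $\Psi$ factorizes and contains the zero-energy three-body state $\psi_3\propto R^{s-2}$~\cite{Efimov73,Werner24}. This state has unit angular momentum, $s=1.772724$, and $R^2=\frac23(r_{12}^2+r_{13}^2+r_{23}^2)$. The density of triplets with $R<\epsilon$ is ${\cal C}_3\,\epsilon^{2s+2}$. The next exponents are $s'=2.166$ for three atoms with zero angular momentum and $2.509$ for four atoms~\cite{Werner24}. As usual in the derivation of Tan relations, we assume these cluster expansions, with larger exponents for larger clusters, and the OPE built on them. We make no other many-body approximation.

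We begin with the spectrum. For fixed $x=\omega/\epsilon_r>1$, we find
\begin{equation}
\frac{\epsilon_rS(k,\omega)}{n}=\frac{\cal C}{nk}\left[f_0+\frac{E_{\rm rel}}{\epsilon_r}f_1+\frac{E_{\rm cm}}{3\epsilon_r}f_0''+O(k^{-4})\right],
\label{tail}
\end{equation}
where, with $u=\sqrt{2x-1}$ and $L=\ln[(u+1)/(u-1)]$,
\begin{align}
f_0(x)&=\frac1{\pi^2}\left[\frac{u}{2(x-1)^2}+\frac{L}{2x}-\frac{L^2}{u}\right],\\
f_1(x)&=\frac1{\pi^2u}\left[\frac{x}{(x-1)^2}-\frac Lu\right]^2 .
\end{align}
The function $f_0$ is the known leading order~\cite{Son10,Hofmann11,Goldberger12,Nishida12,Hofmann17}, and it tends to $16\sqrt2\,x^{-7/2}/(45\pi^2)$ at large $x$. The other two terms are new.

To derive Eq.~(\ref{tail}), note that an operator of dimension $\Delta$ contributes to its left side at order $k^{3-\Delta}$. One-body operators contribute only at $x=1$. The contact has $\Delta=4$. Each factor of ${\bf P}$ adds 1, each $\hat w$ adds 2, and replacing $A$ by an $l$-wave amplitude adds $l+1$. On a pair, $\rho_{\bf k}$ acts as $2e^{i{\bf k}\cdot{\bf c}}\cos({\bf k}\cdot{\bf r}/2)$, which conserves the relative parity, so $s$ and $p$ waves do not interfere. In an isotropic gas the $s$--$d$ term needs two factors of ${\bf P}$ and has $\Delta=9$. The $p$--$p$ term has $\Delta=8$, and three-body operators start at $2s+5=8.545$. Below $\Delta=8$ we therefore need only the response of an $s$-wave pair with momentum ${\bf P}$ and wavefunction $\cos(p_0r)/r$, where $p_0^2=w$.

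Energy conservation fixes the final relative momentum through $p^2=\omega'-k^2/4+w$, with $\omega'=\omega-{\bf k}\cdot{\bf P}/2$. The amplitude to reach a plane wave is
\begin{equation}
M=\sum_\pm\frac{4\pi}{|{\bf p}\pm{\bf k}/2|^2-w}=\frac{8\pi}{\omega'(1-y^2\cos^2\theta)},
\end{equation}
where $y=kp/\omega'$ and $\theta$ is the angle between ${\bf p}$ and ${\bf k}$. Interactions change only the final $s$ wave, from $\sin pr$ to $\cos pr$. Its amplitude is then proportional to $\int_0^\infty\cos(pr)\cos(p_0r)\sin(kr/2)\,dr/r$. This integral vanishes for $p>k/2+p_0$, which holds for $x>1$ at large $k$. The $s$ wave is thus simply removed from $M$. Using the density of states $p/(4\pi^2)$, and bars for angular averages,
\begin{align}
S&=\frac{\cal C}{16\pi^2}\frac{p}{4\pi^2}\left(\overline{M^2}-\overline M^{\,2}\right)=\frac{{\cal C}\,h(y)}{\pi^2k\omega'},\label{gen}\\
h(y)&=\frac{y}{2(1-y^2)}+\frac{{\rm artanh}\,y}{2}-\frac{{\rm artanh}^2y}{y}.
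\end{align}
At $w=P=0$ we have $y=u/x$ and ${\rm artanh}\,y=L$, which gives $f_0$. The term linear in $w$ gives $f_1$, since $\partial y/\partial w=1/(\epsilon_rux)$ and $h'(y)=[(1-y^2)^{-1}-y^{-1}{\rm artanh}\,y]^2$. The Doppler shift ${\bf k}\cdot{\bf P}/2$ has zero mean and variance $\frac23\epsilon_rE_{\rm cm}$, which gives the $f_0''$ term and completes Eq.~(\ref{tail}).

We turn to the moments $m_i=\int\omega^iS(k,\omega)\,d\omega$. The $f$-sum rule $m_1=n\epsilon_r$ is exact and normalizes the data. Our main result concerns the static structure factor $S(k)=\epsilon_rm_0/m_1$:
\begin{equation}
S(k)=1+\frac{\cal C}{4nk}-\kappa\,\frac{{\cal C}_3}{n\,k^{2s+2}}+O(k^{-2s'-2}).
\label{sk}
\end{equation}
The exponents are $2s+2=5.545$ and $2s'+2=6.332$. The constant $\kappa\simeq4.2\times10^2$ is given exactly by Eq.~(\ref{kappa}) below.

Let ${\cal N}(r)\,dr$ be the density of pairs, of any spins, with separation between $r$ and $r+dr$. Then $n[S(k)-1]=2\int{\cal N}(r)\sin(kr)/(kr)\,dr$ for $k\neq0$. At large $k$, each power in the small-$r$ expansion of ${\cal N}$ contributes
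\begin{equation}
\int_0^\infty r^\gamma\,\frac{\sin kr}{kr}\,dr\;\to\;\frac{\Gamma(\gamma)\sin(\pi\gamma/2)}{k^{\gamma+1}}.
\label{ft}
\end{equation}
This equals $\pi/(2k)$ for $\gamma=0$ and vanishes for $\gamma=2,4,\dots$ For an isolated pair, the interference between the two terms of Eq.~(\ref{pair}) disappears on averaging over the direction of ${\bf r}$. What is left is ${\cal N}={\cal C}/(4\pi)$ plus positive even powers of $r$, the first of which was given in Ref.~\cite{Werner12}. Isolated pairs therefore produce ${\cal C}/(4nk)$ and nothing else, to all orders.

Equation~(\ref{pair}) fails when a third atom lies within a distance of order $r$. Write its position relative to ${\bf c}$ as $\sqrt3\,\boldsymbol\rho/2$, so that $r=R\sin\alpha$ and $\rho=R\cos\alpha$. Let $D(\alpha)$ be the probability density of $\alpha$ in the state $\psi_3$, summed over the three pairs of the triplet. We select this region with a smooth cutoff $\vartheta(R/\ell)$, equal to one at small argument, where $r\ll\ell$ and $\ell$ is far below the many-body lengths. It contributes
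\begin{equation}
{\cal N}_3=(2s+2)\,{\cal C}_3\,r^{2s+1}\!\int_0^{\pi/2}\!\frac{D(\alpha)\,d\alpha}{\sin^{2s+2}\alpha}\,\vartheta\!\left(\frac{r}{\ell\sin\alpha}\right).
\label{inner}
\end{equation}
By Eq.~(\ref{pair}), $D$ has an even expansion about $\alpha=0$. The cutoff therefore generates only terms $\ell^{2s+1-2j}r^{2j}$ with integer $j\geq0$. These have the pair form and cancel the $\ell$ dependence of the outer region. There remains a term $r^{2s+1}$, whose coefficient is the Hadamard finite part (f.p.) of the integral without cutoff. By Eq.~(\ref{ft}), it yields the third term of Eq.~(\ref{sk}). Three-body channels of different angular momentum do not interfere in ${\cal N}$, so the next power is $r^{2s'+1}$, which gives the stated remainder.

To evaluate the coefficient we need the explicit state~\cite{Efimov73,Werner24}. It is $\psi_3=F-F'$, where $F'$ is $F$ with the like spins exchanged. In the coordinates of an $\uparrow\downarrow$ pair, with $\beta=\pi/2-\alpha$,
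\begin{align}
F&=R^{s-2}\,\frac{\varphi(\alpha)}{\sin2\alpha}\,Y_1^m(\hat{\boldsymbol\rho}),\nonumber\\
\varphi&=\frac{s\cos s\beta-\tan\alpha\,\sin s\beta}{s\cos(\pi s/2)}.
\end{align}
We expand $F'$ in the same coordinates,
\begin{equation}
F'=\frac{\sqrt{4\pi}R^{s-2}}{\sin2\alpha}\!\sum_{l,\,l'=l\pm1}\!U_{ll'}(\alpha)\,[Y_l(\hat{\bf r})\otimes Y_{l'}(\hat{\boldsymbol\rho})]_{1m}.
\end{equation}
The function $F'$ is harmonic in $({\bf r},\boldsymbol\rho)$ except where ${\bf r}'=({\bf r}-\sqrt3\boldsymbol\rho)/2$ vanishes. Since $\varphi(0)=1$, its singularity there gives $-\nabla^2F'=2\pi R^{s-1}Y_1^m(\hat{\boldsymbol\rho}')\,\delta^3({\bf r}')$, with $\hat{\boldsymbol\rho}'=-\hat{\bf r}$ and
$\delta^3({\bf r}')=16\,\delta(\alpha-\pi/3)\,\delta^2(\hat{\bf r}-\hat{\boldsymbol\rho})/(3R^3)$.
The angular projection onto the channel $(l,l')$ is $\pm\sqrt{\nu/4\pi}$, where $\nu=\max(l,l')$. Hence
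\begin{multline}
\left[-\partial_\alpha^2+\frac{l(l+1)}{\sin^2\alpha}+\frac{l'(l'+1)}{\cos^2\alpha}-s^2\right]U_{ll'}\\
=\pm4\sqrt{\nu/3}\;\delta(\alpha-\pi/3).
\label{ode}
\end{multline}
The solution regular at both ends is
\begin{align}
U_{ll'}&=\pm\frac{4\sqrt{\nu/3}}{W_\nu}\;y_{ll'}(\alpha_<)\,y_{l'l}(\pi/2-\alpha_>),\nonumber\\
y_{ll'}(\alpha)&=\frac{\sin^{l+1}\alpha}{\cos^{l'}\alpha}\;{}_2F_1\!\left(a_-,a_+;l+\tfrac32;\sin^2\alpha\right),\nonumber\\
W_\nu&=\frac{2\,\Gamma(\nu+\frac12)\,\Gamma(\nu+\frac32)}{\Gamma(\nu+\frac{1-s}2)\,\Gamma(\nu+\frac{1+s}2)}.
\label{U}
\end{align}
Here $a_\pm=(l-l'+1\pm s)/2$, $W_\nu$ is the Wronskian, and $\alpha_<$ ($\alpha_>$) is the smaller (larger) of $\alpha$ and $\pi/3$.

The full $s$ wave of $\psi_3$ is $U_0=\varphi-U_{01}$. The contact condition makes it even in $\alpha$, so $U_0=\cos s\alpha+s^{-1}\tan\alpha\sin s\alpha$ for $\alpha<\pi/3$. Continuity then gives $U_0=3.359\,\varphi$ for $\alpha>\pi/3$. The norm of $\psi_3$ is $Q=2\int_0^{\pi/2}\varphi\,U_0\,d\alpha=1.189$, in agreement with the normalization constant of Refs.~\cite{Werner24,Leyronas26}. Define
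\begin{equation}
X_l={\rm f.p.}\int_0^{\pi/2}\frac{\sum_{l'}U_{ll'}^2}{\sin^{2s+2}\alpha}\,d\alpha\qquad(l\geq1),
\label{X}
\end{equation}
and define $X_0$ in the same way with $U_0^2$ in the numerator. Each of the two $\uparrow\downarrow$ pairs contributes $\sum_lX_l/Q$ to the finite part in Eq.~(\ref{inner}). In the coordinates of the like-spin pair, $F'$ has the same $U_{ll'}$ up to signs, and $\psi_3$ is minus twice its part odd in ${\bf r}$. That pair therefore contributes $4\sum_{l\,\rm odd}X_l/Q$. Combining this with Eq.~(\ref{ft}),
\begin{equation}
\kappa=-\frac{8(s+1)\Gamma(2s+1)\cos\pi s}{Q}\Big[\sum_{l\,\rm even}X_l+3\sum_{l\,\rm odd}X_l\Big].
\label{kappa}
\end{equation}

\begin{table}[t]
\begin{tabular}{|c|c|c|c|}
\hline
\;$l$\; & \;$l'=l-1$\; & \;$l'=l+1$\; & $X_l$\\ \hline
0 & & $-0.232$ & \;$-0.232$\;\\
1 & $-0.951$ & 0.033 & $-0.918$\\
2 & 0.154 & 0.029 & 0.183\\
3 & 0.0429 & 0.0145 & 0.0574\\
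4 & 0.0205 & 0.0091 & 0.0295\\
\hline
\end{tabular}
\caption{The integrals of Eq.~(\ref{X}), channel by channel. They are obtained by integrating the hypergeometric series term by term for $\alpha<\pi/3$, and by low-order Gaussian quadrature for $\alpha>\pi/3$. Only $l=0$ and $l=1$ require a finite part.}
\label{tabX}
\end{table}

The factor in front of the bracket is $-174.7$, and the terms in Table~\ref{tabX} contribute $-2.60$ to the bracket. The remaining $X_l$ are positive, and closure fixes their sum. To see this, evaluate the weighted norm of $F'$ in its own coordinates. The angular average of the weight is then elementary, and
\begin{multline}
\sum_{l\geq0,\,l'}{\rm f.p.}\!\int\frac{U_{ll'}^2\,d\alpha}{\sin^{2s+2}\alpha}=\frac{2}{\sqrt3\,s}\,{\rm f.p.}\!\int_0^{\pi/2}\!\frac{\varphi^2\,d\alpha}{\sin2\alpha}\\
\times\left[\,|\sin(\alpha-\tfrac\pi3)|^{-2s}-\sin^{-2s}(\alpha+\tfrac\pi3)\right]\simeq-0.695.
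\end{multline}
The $U_{01}$ term on the left equals $-0.147$, which leaves $\sum_{l\geq5}X_l=0.10$. These terms add between 0.10 and 0.30 to the bracket, so $\kappa$ lies between $4.0\times10^2$ and $4.4\times10^2$. In particular $\kappa\neq0$, and the exponent in Eq.~(\ref{sk}) is sharp.

The large-$l$ limit gives an independent check. There the solution of Eq.~(\ref{ode}) decays away from $\pi/3$ at the rate $4(l+\frac12)/\sqrt3$, so $X_l\simeq(\sqrt3/8)(4/3)^{s+1}(l+\frac12)^{-2}$. Summed over $l\geq5$ this gives 0.096, consistent with closure. With the weights of Eq.~(\ref{kappa}) it adds 0.20 to the bracket, and we obtain $\kappa\simeq4.2\times10^2$.

For the kinetic sum-rule we find
\begin{equation}
\frac{m_2}{m_1}=\epsilon_r+\frac43\frac{\cal E}{n}+\frac{{\cal C}E_{\rm cm}}{6nk}+O(k^{-2s}),
\label{kinetic}
\end{equation}
with $2s=3.545$. The first two terms are the result of Hofmann and Zwerger~\cite{Hofmann17} used in Ref.~\cite{Carcy19}.

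The state $\rho_{\bf k}\Psi$ obeys the contact condition, because $\cos({\bf k}\cdot{\bf r}/2)=1+O(r^2)$. Writing $\partial_j={\bf k}\cdot\nabla_j$, we thus have $Vm_2=\|\sum_je^{i{\bf k}\cdot{\bf r}_j}(\epsilon_r-i\partial_j)\Psi\|^2$. We exclude $\uparrow\downarrow$ separations below $b$, expand the square, and let $b\to0$. By isotropy and Green's theorem, the diagonal terms contribute $n\epsilon_r^2+\frac43\epsilon_r[{\cal E}+{\cal C}/(4\pi b)]$ to $m_2$. With $J_j={\rm Im}\,\Psi^*\partial_j\Psi$, the term $(i,j)$ is $e^{-i{\bf k}\cdot({\bf r}_i-{\bf r}_j)}$ times
\begin{multline}
\epsilon_r^2|\Psi|^2+{\rm Re}\,\partial_i\Psi^*\partial_j\Psi+\epsilon_r(J_i+J_j)\\
+\tfrac i2\epsilon_r(\partial_i-\partial_j)|\Psi|^2+\tfrac i2(\partial_iJ_j-\partial_jJ_i).
\end{multline}
Integration by parts in the second line replaces $\partial_i$ by $2i\epsilon_r$ and $\partial_j$ by $-2i\epsilon_r$. The surface terms vanish, since the $b^{-2}$ parts of $|\Psi|^2$ and $J$ are isotropic. The currents cancel, and each unordered pair contributes
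\begin{equation}
2\!\int\!\cos({\bf k}\cdot{\bf r})\left[\tfrac14|{\bf k}\cdot\nabla_{\bf c}\Psi|^2-|{\bf k}\cdot\nabla_{\bf r}\Psi|^2-\epsilon_r^2|\Psi|^2\right]
\label{off}
\end{equation}
to $Vm_2$. Up to here $k$ is arbitrary.

At large $k$, only terms that are not smooth at ${\bf r}=0$ matter. We insert Eq.~(\ref{pair}). The $\Phi$--$\Phi$ terms are smooth. Interference between the $s$ wave and odd $l$ is odd in ${\bf r}$ and drops out. For even $l\geq2$ it vanishes by isotropy, except for $l=2$ in the first term of Eq.~(\ref{off}). That piece scales as $k^2r$ and transforms to $O(k^{-2})$.

For the $s$ wave we use $\partial_r\Psi_s=-(r^{-2}+\hat w/2-\hat w^2r^2/8+\dots)A$. Taking ${\bf k}$ along $z$, its contribution to $m_2$ is the Fourier transform of
\begin{equation}
\frac{{\cal C}k^2}{8\pi^2}\left[\frac{E_{\rm cm}}{3r^2}-\frac{k^2}{4r^2}-\frac{z^2}{r^6}-E_{\rm rel}\frac{z^2}{r^4}-\lambda\frac{z^2}{r^2}\right],
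\label{sing}
\end{equation}
since all higher orders are polynomials in ${\bf r}$. Here $4\lambda\,(A,A)=(\hat wA,\hat wA)-{\rm Re}\,(A,\hat w^2A)$. This difference is a surface term at the points where a third atom meets the pair. There $A\propto\rho^{s-1}$, so the surface term scales as $\rho^{2s-3}$. Because $s>3/2$, we have $\lambda=0$.

The transforms of $1/r^2$, $z^2/r^4$ and $z^2/r^6$ over $r>b$ are $2\pi^2/k$, $0$ and $4\pi/(3b)-\pi^2k/2$, respectively. The $1/b$ term cancels the diagonal one, the two terms of order $k^3$ cancel each other, and $E_{\rm rel}$ drops out. Only ${\cal C}kE_{\rm cm}/12$ remains. Finally, Eq.~(\ref{off}) has four more factors of $k$ or $\nabla$ than the zeroth moment, so the three-body region contributes $O(k^{2-2s})$. Division by $m_1$ gives Eq.~(\ref{kinetic}).

The two pair energies are constrained at both ends of the temperature range. In the ground state, $A$ at fixed ${\bf c}$ is a trial state for the other $N-2$ atoms. The variational principle then gives
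\begin{equation}
E_{\rm rel}+E_{\rm cm}=\frac{(A,[E-H']A)}{(A,A)}\leq2\mu .
\label{bound}
\end{equation}
Quantum Monte Carlo finds ${\cal E}={\cal E}_0(\xi+\zeta_ek_Fr_e)$, with ${\cal E}_0=\frac35nE_F$, $\xi=\mu/E_F=0.372(5)$ and $\zeta_e=0.12(3)$~\cite{Carlson11}. For ${\cal C}=3.0\,nk_F$~\cite{Carcy19}, this implies $E_{\rm rel}=0.60(15)E_F$ and $0\leq E_{\rm cm}\leq0.14(15)E_F$. At high temperature, $E_{\rm cm}=3T/2$ by equipartition. A scattering state has $|A|^2\propto1/p_0^2$, so the Boltzmann average gives $E_{\rm rel}=T/2$.

We now apply these results to the experiment of Ref.~\cite{Carcy19}, beginning with the contact. By Eq.~(\ref{sk}), the leading-order analysis underestimates ${\cal C}$ by the fraction $4\kappa\,{\cal C}_3/({\cal C}k^{2s+1})$. Heintze {\it et al.}~\cite{Heintze26} measure a three-body contact of $1.5(2)\,n^{(2s+5)/3}$ at low temperature. Their hyperradius is $R/\sqrt2$, so in our convention ${\cal C}_3$ is smaller by the factor $2^{s+1}$. This gives
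\begin{equation}
S(k)\simeq1+\frac{\cal C}{4nk}-0.18(2)\left(\frac{k_F}{k}\right)^{5.545}\quad(T\to0),
\end{equation}
and the bias in ${\cal C}$ at $k=3.3\,k_F$ is $0.1\%$.

Near the transition we can make a pessimistic estimate with the non-degenerate result ${\cal C}_3=4.555\,n^3T^{s-2}$~\cite{Leyronas26}. At $T=0.17\,T_F$ it is about twenty times the measured low-temperature value. Even so, the bias at $k=3.5\,k_F$ would be only $2\%$. The leading finite-momentum correction therefore cannot account for the $15\%$ drop.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|}
\hline
\;$i$\; & \;$\int_2^\infty x^if_0\,dx$\; & \;$\int_2^\infty x^if_1\,dx$\; & \;$\frac13\int_2^\infty x^if_0''\,dx$\;\\ \hline
0 & 0.01006 & 0.0275 & 0.0183\\
1 & 0.02887 & 0.0668 & 0.0431\\
2 & 0.1219 & 0.174 & 0.106\\
\hline
\end{tabular}
\caption{Moments of the three terms in Eq.~(\ref{tail}) above $\omega=2\epsilon_r$. The $f_0$ and $f_1$ columns follow from the series in $1/u^2$. The last column follows by parts, using $(xf_0)'=-(x-1)f_1$.}
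\label{tabT}
\end{table}

The coldest spectrum of Ref.~\cite{Carcy19} was fitted above the recoil peak by $a_{(ex.)}(x-1)^{-7/2}$. The fit gave $a_{(ex.)}=0.024(4)$, whereas the asymptotic amplitude is $a_{({\cal C})}=0.046$, a ratio of $0.52(9)$. The leading term of Eq.~(\ref{tail}) already explains most of this deficit, since it gives effective ratios of 0.39 at $x=2$ and 0.50 at $x=2.5$. At these points $f_1/f_0=4.58$ and $2.60$. With $E_{\rm rel}/\epsilon_r=0.055(14)$, the ratios become $0.48(3)$ and $0.57(2)$. The $E_{\rm cm}$ term adds at most 0.02 for the central value of the bound. The prediction agrees with the measurement, although the data are not precise enough to isolate the new terms.

Table~\ref{tabT} supplies the part of each moment that lies above $x=2$. For the same spectrum it contributes 0.011, 0.030 and 0.119 to $m_i/(n\epsilon_r^i)$ for $i=0,1,2$. The fitted power law gives 0.010, 0.026 and 0.090. Replacing the fit by the derived wing lowers the contact by about $2\%$ and raises ${\cal E}/{\cal E}_0$ by about 0.35. This shift is as large as $\xi$ itself, and explains why the pure power law gave unphysically low energies.

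The new term in Eq.~(\ref{kinetic}) acts in the opposite direction. Omitting it always overestimates ${\cal E}$, by ${\cal C}E_{\rm cm}/(8k)$. For the coldest cloud this is at most $7\%$, again for the central value of the bound. In a hot gas the relative error is ${\cal C}/(8nk)$, which is about $5\%$ for the hottest cloud of Ref.~\cite{Carcy19}.

These percentages are the sizes of the leading terms in asymptotic series, and are not bounds on the total error at a given $k$. We have not calculated the coefficient of $k^{-6.332}$ in Eq.~(\ref{sk}), which may compete with the ${\cal C}_3$ term at $k\approx3k_F$. Contributions that decay faster than any power are also not captured. Corrections of relative order $kr_e$ lie outside the zero-range model.

In summary, we have carried the Bragg sum-rules of the unitary Fermi gas through to the order at which three-body correlations enter. The relative error of the contact relation is of order $k^{-4.545}$, much smaller than the $k^{-2}$ expected from power counting. Our value of $\kappa$ removes this error as well, leaving $k^{-5.332}$. The error of the kinetic sum-rule is reduced from $k^{-1}$ to $k^{-3.545}$, and the unmeasured wing of the spectrum follows from Eq.~(\ref{tail}) without an empirical fit function. Spectra taken at two or more momenta would separate ${\cal E}$ from $E_{\rm cm}$, and so reveal how the motion of close pairs changes as they condense.

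\end{document}
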